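\documentclass[reqno]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\para}[1]{\smallskip\noindent\textbf{#1.}\;}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Part}{\mathcal{P}}
\newcommand{\eq}{x^{\ast}}
\newcommand{\ones}{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\KL}{KL}

\begin{document}

\title[Conditional Shares and the Nested Replicator Dynamics]
{Conditional Shares, Nested Replicator Dynamics,\\ and a Short Proof of Long-Run Rationality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mertikopoulos and Sandholm showed that the nested replicator dynamics, although not payoff-monotone, have the long-run rationality properties of the replicator dynamics.
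We give a short, self-contained proof of their theorem in full.
It rests on one observation: inside each similarity class, the shares of the subclasses obey a replicator equation whose speed is a constant depending only on the level.
Dividing by the speeds and adding over levels gives a substitute for the logarithm of a strategy's share whose time derivative is exactly the strategy's excess payoff, and the classical arguments then apply.
The same function inverts the nested logit map, so the equivalences with nested exponential weights and with regularized learning also follow in a few lines each.
\end{abstract}

\maketitle

\section{Introduction}

Much of the theory of the replicator dynamics of \citet{TJ78} comes from a single identity.
If $x_\alpha$ is the share of strategy $\alpha$, $v_\alpha$ is its payoff, and $u$ is the population's mean payoff, then
\begin{equation}\label{eq:classical}
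\frac{d}{dt}\log x_\alpha = v_\alpha-u .
\end{equation}
Differences of \eqref{eq:classical} eliminate dominated strategies, the bound $\log x_\alpha\le0$ rules out limits that are not Nash equilibria, and averages of \eqref{eq:classical} show that evolutionarily stable states attract.

\citet{MS24} studied populations whose members prefer to imitate strategies that resemble their own, with resemblance described by a hierarchy of partitions.
Under the resulting \emph{nested replicator dynamics}, \eqref{eq:classical} fails, and a strategy can grow faster than one that earns more.
Their main theorem says that the usual conclusions hold all the same.
This suggests a question:
\begin{quote}
\centering\itshape
What takes the place of $\log x_\alpha$ when imitation is biased by similarity?
\end{quote}

\para{Our contributions}
We answer by writing $x_\alpha$ as a product of conditional shares, one for each level of the hierarchy.
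Each factor obeys a replicator equation with its own constant speed.
If the logarithm of each factor is divided by its speed, the sum $\psi_\alpha$ satisfies \eqref{eq:classical} exactly (Proposition~\ref{prop:psi}).
The divergence built from $\psi$ lies between two constant multiples of the ordinary Kullback--Leibler divergence (Proposition~\ref{prop:KL}).
With these two facts, each of the seven parts of the rationality theorem (Theorem~\ref{thm:NRD}) takes one short paragraph.

The original proof starts from a nested divergence whose weights are given in advance.
It expands the derivative as a triple sum over levels and classes, regroups this sum using a family of level-dependent pairings, and proves by induction an identity that makes the intermediate coefficients vanish.
Here one subtraction replaces all of these steps, and the weights are read off from its result.

We also reprove the other two theorems of \citet{MS24}, on nested exponential weights and on regularized learning (Theorems~\ref{thm:NEW} and~\ref{thm:NLC}).
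The first no longer needs the evolution of the class scores.
The second no longer needs the first-order conditions and recursions that fill their Appendix~B.

\para{Related work on nested dynamics and nested choice}
All three theorems are due to \citet{MS24}; we follow the numbering of the arXiv version.
Our equation \eqref{eq:class} for class masses is their Remark~4, and our divergence is theirs after a summation by parts.
Our arguments for potential and monotone games are essentially the ones they give.
Rationality properties can also be obtained from the general theory of regularized learning or of Hessian dynamics \citep{MS16,MS18}, but one must first identify the dynamics as a member of these classes.
We use no result from these three papers.

The ingredients of our proof have precedents.
Following conditional frequencies is a familiar device for the ordinary replicator dynamics \citep{Cre03,Vio12}.
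Weighted sums of local entropies on a tree are the dilated entropies of \citet{HGPS10}, and sums of local divergences serve as Lyapunov functions in \citet{Per21}.
In discrete choice, $\psi$ is the nested logit inversion of \citet{Ber94}; for two levels, $e^{\psi}$ is the generator used by \citet{FMPS20} to represent the associated entropy.
Versions of Theorem~\ref{thm:NLC} appear in \citet{Ver96} and \citet{MMRZ22}.
The way we exploit \eqref{eq:classical} is classical \citep{HSS79,Aki80,Wei95}.
What is new, as far as we know, is the reduction of the nested dynamics to these arguments through \eqref{eq:local}.

\section{Preliminaries}

\subsection{Population games}
Let $\A$ be a finite set of strategies and $\X=\Delta(\A)$ the simplex of population states.
A \emph{population game} is a continuous map $v\colon\X\to\R^{\A}$.
For $S\subseteq\A$ we write
\[
x_S=\sum_{\alpha\in S}x_\alpha,
\qquad
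u_S(x)=\frac1{x_S}\sum_{\alpha\in S}x_\alpha v_\alpha(x)\quad\text{(when $x_S>0$)},
\]
and $u=u_{\A}$.
We often omit the argument $x$.
By definition,
\begin{equation}\label{eq:center}
\sum_{\alpha\in S}x_\alpha(v_\alpha-u_S)=0 .
\end{equation}
Terms carrying a zero weight, such as $x_\alpha=0$ here, are always read as zero.

\subsection{Solution concepts}
A strategy $\alpha$ is \emph{strictly dominated} by $\beta$ if $v_\alpha<v_\beta$ throughout $\X$.
A state $\eq$ is
\begin{itemize}
\item a \emph{restricted equilibrium} if $v_\alpha(\eq)=u(\eq)$ for all $\alpha\in\supp\eq$;
\item a \emph{Nash equilibrium} if $v_\alpha(\eq)\le u(\eq)$ for all $\alpha$, or equivalently $\langle v(\eq),x-\eq\rangle\le0$ for all $x\in\X$;
\item an \emph{evolutionarily stable state} (ESS) if $\langle v(x),x-\eq\rangle<0$ for all $x\ne\eq$ near $\eq$, and a \emph{global} ESS if this holds for all $x\ne\eq$.
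\end{itemize}
The game has \emph{potential} $F$ if $v=\nabla F$.
It is \emph{strictly monotone} if $\langle v(x')-v(x),x'-x\rangle<0$ whenever $x\ne x'$.
Every population game has a Nash equilibrium \citep[Chap.~2]{San10}.

\subsection{Two standard facts}
The Kullback--Leibler divergence is $\KL(p,x)=\sum_\alpha p_\alpha\log(p_\alpha/x_\alpha)$.
It is continuous in $x$ with values in $[0,\infty]$, and it is finite exactly when $\supp p\subseteq\supp x$.
By \emph{Gibbs' inequality} it vanishes only at $x=p$.

\emph{Barbalat's lemma} states that a uniformly continuous function $g\colon[0,\infty)\to[0,\infty)$ with finite integral tends to $0$ \citep[Lemma~8.2]{Kha02}.
We apply it to $g(t)=f(x(t))$, where $f$ is continuous on $\X$ and $x(t)$ is Lipschitz.
The conclusion is then that $f$ vanishes at every limit point of $x(t)$.

\section{The model: Nested imitation and conditional shares}

\subsection{The dynamics}\label{sec:NRD}
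A \emph{similarity structure} is a sequence of partitions $\Part_0,\dots,\Part_L$ of $\A$, each refining the one before, with $\Part_0=\{\A\}$ and $\Part_L$ the partition into singletons.
The class of $\Part_\ell$ containing $\alpha$ is denoted by $[\alpha]_\ell$.
We write $T\lhd S$, and call $T$ a \emph{child} of $S$, if $S\in\Part_{\ell-1}$, $T\in\Part_\ell$ and $T\subseteq S$.
Classes at different levels are regarded as distinct even if they coincide as sets.

Given rates $\lambda_0>0$ and $\lambda_1,\dots,\lambda_{L-1}\ge0$, the \emph{nested replicator dynamics} are
\begin{equation}\label{eq:NRD}\tag{NRD}
\dot x_\alpha=x_\alpha\sum_{k=0}^{L-1}\lambda_k\bigl[v_\alpha(x)-u_{[\alpha]_k}(x)\bigr].
\end{equation}
The $k$-th term describes imitation within the classes of level $k$.
\citet{MS24} normalize the rates to sum to $1$, which we shall not need.

The components of the right-hand side sum to zero by \eqref{eq:center}, and the $\alpha$-th is at most $Cx_\alpha$ in absolute value for some constant $C$.
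So every solution is Lipschitz and satisfies $e^{-Ct}x_\alpha(0)\le x_\alpha(t)\le e^{Ct}x_\alpha(0)$; in particular, its support is constant.
Peano's theorem, applied in the relative interior of each face, then gives a solution on $[0,\infty)$ from every initial state.
All statements below hold for every solution, so uniqueness plays no role.
A solution is \emph{interior} if its support is $\A$.

\subsection{Conditional shares}
For $x_\alpha>0$ and $\ell=1,\dots,L$, let
\begin{equation}\label{eq:r}
r_{\alpha\ell}(x)=\frac{x_{[\alpha]_\ell}}{x_{[\alpha]_{\ell-1}}}\in(0,1],
\qquad\text{so that}\qquad
\log x_\alpha=\sum_{\ell=1}^L\log r_{\alpha\ell}(x).
\end{equation}
Our substitute for $\log x_\alpha$ is the reweighted sum
\begin{equation}\label{eq:psi}
\psi_\alpha(x)=\sum_{\ell=1}^L\mu_\ell\log r_{\alpha\ell}(x),
\qquad\text{where}\qquad
\mu_\ell=\frac1{\lambda_0+\dots+\lambda_{\ell-1}} .
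\end{equation}
Note that $\mu_1\ge\dots\ge\mu_L>0$ and $\psi_\alpha\le0$.

\section{Rationality analysis}

\subsection{Statement of the theorem}
The following is Theorem~1 of \citet{MS24}, with the extinction rate of their Proposition~1 included in Part~1.

\begin{theorem}\label{thm:NRD}
Fix a population game and a similarity structure, and let $x(t)$ be an interior solution of \eqref{eq:NRD}.
\begin{enumerate}
\item[1.] If $\beta$ strictly dominates $\alpha$, then $x_\alpha(t)\to0$.
In fact, $x_\alpha(t)=O\bigl(e^{-(\lambda_0+\dots+\lambda_d)ct}\bigr)$, where $c=\min_{\X}(v_\beta-v_\alpha)$ and $d$ is the last level at which $[\alpha]_d=[\beta]_d$.
\item[2.] The stationary states are exactly the restricted equilibria.
\item[3.] If $x(t)$ has a limit, this limit is a Nash equilibrium.
\item[4.] Every Lyapunov stable state is a Nash equilibrium.
\item[5.] Every ESS is asymptotically stable.
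A global ESS $\eq$ attracts every solution, interior or not, whose initial support contains $\supp\eq$.
\item[6.] If the game has potential $F$, then $F(x(t))$ is nondecreasing, and $x(t)$ approaches a connected set of restricted equilibria.
\item[7.] If the game is strictly monotone, its Nash equilibrium is unique and attracts all interior initial states, hence almost all initial states.
\end{enumerate}
\end{theorem}

\subsection{The two ingredients of the proof}
The first ingredient restores \eqref{eq:classical}.

\begin{proposition}\label{prop:psi}
Along any solution of \eqref{eq:NRD}, and for any $\alpha$ in its support,
\begin{equation}\label{eq:dpsi}
\frac{d}{dt}\psi_\alpha(x)=v_\alpha-u .
\end{equation}
\end{proposition}

\begin{proof}
Write $S_k=[\alpha]_k$ and $u_k=u_{S_k}$, so $u_0=u$ and $u_L=v_\alpha$.
Add up \eqref{eq:NRD} over the strategies in $S_\ell$.
For $k\ge\ell$, the set $S_\ell$ is a union of classes of level $k$, so the $k$-th term contributes $0$ by \eqref{eq:center}.
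For $k<\ell$, all members of $S_\ell$ have the same level-$k$ class $S_k$, so the $k$-th term contributes $\lambda_kx_{S_\ell}(u_\ell-u_k)$.
Thus
\begin{equation}\label{eq:class}
\frac{d}{dt}\log x_{S_\ell}=\sum_{k<\ell}\lambda_k(u_\ell-u_k),
\qquad \ell=0,\dots,L.
\end{equation}
Now subtract equation \eqref{eq:class} for $\ell-1$, extending its sum by the zero term $k=\ell-1$.
The subtracted means $u_k$ cancel, and we are left with
\begin{equation}\label{eq:local}
\frac{d}{dt}\log r_{\alpha\ell}=(\lambda_0+\dots+\lambda_{\ell-1})(u_\ell-u_{\ell-1}).
\end{equation}
Multiplying by $\mu_\ell$ and adding over $\ell=1,\dots,L$ gives $\frac{d}{dt}\psi_\alpha=u_L-u_0$.
\end{proof}

Equation \eqref{eq:local} says that the children of a class compete as in the replicator dynamics, at speed $1/\mu_\ell$.
Payoff monotonicity therefore holds inside every class, and it is lost overall only because the speeds differ between levels.

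The second ingredient concerns the analogue of $\KL$ with $\psi$ in place of the logarithm:
\[
D(p,x)=\sum_{\alpha\in\supp p}p_\alpha\bigl[\psi_\alpha(p)-\psi_\alpha(x)\bigr],
\qquad \supp p\subseteq\supp x .
\]

\begin{proposition}\label{prop:KL}
If $\supp p\subseteq\supp x$, then $\mu_L\KL(p,x)\le D(p,x)\le\mu_1\KL(p,x)$.
\end{proposition}

\begin{proof}
Let $K_\ell=\sum_\alpha p_\alpha\log[r_{\alpha\ell}(p)/r_{\alpha\ell}(x)]$.
By \eqref{eq:r} and \eqref{eq:psi}, $\KL(p,x)=\sum_\ell K_\ell$ and $D(p,x)=\sum_\ell\mu_\ell K_\ell$, so it suffices to show that $K_\ell\ge0$.
Grouping strategies by class gives
\[
K_\ell=\sum_{S\in\Part_{\ell-1}}p_S\sum_{T\lhd S}\frac{p_T}{p_S}\log\frac{p_T/p_S}{x_T/x_S},
\]
and each inner sum is nonnegative by Gibbs' inequality.
\end{proof}

The deduction of Theorem~\ref{thm:NRD} from these two propositions is given in Appendix~\ref{app:NRD}.

\section{Reinforcement and nested logit choice}

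\subsection{Inverting nested logit choice}
Given scores $y\in\R^{\A}$, put $y_{\{\alpha\}}=y_\alpha$ at level $L$, and define the scores of coarser classes by
\begin{equation}\label{eq:score}
\sum_{T\lhd S}\exp\frac{y_T-y_S}{\mu_\ell}=1,
\qquad S\in\Part_{\ell-1}.
\end{equation}
\emph{Nested logit choice} \citep{BA73,McF78} descends from $\A$ to a single strategy, passing from $S$ to its child $T$ with the probability given by the corresponding term of \eqref{eq:score}.
Its law $P(y)$ is thus the interior state with
\begin{equation}\label{eq:NLC}\tag{NLC}
\mu_\ell\log r_{\alpha\ell}(P(y))=y_{[\alpha]_\ell}-y_{[\alpha]_{\ell-1}}
\qquad\text{for all $\alpha$ and $\ell$.}
\end{equation}
The next lemma is Berry's inversion for any number of levels.
We write $\ones=(1,\dots,1)$.

\begin{lemma}\label{lem:invert}
For interior $x$, we have $x=P(y)$ if and only if $y-\psi(x)\in\R\ones$.
In that case $y=\psi(x)+y_{\A}\ones$.
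\end{lemma}

\begin{proof}
Adding \eqref{eq:NLC} over $\ell$ gives $\psi(P(y))=y-y_{\A}\ones$.
Conversely, let $y=\psi(x)+b\ones$.
For $S\in\Part_\ell$ put $w_S=b+\sum_{k=1}^{\ell}\mu_k\log r_{\alpha k}(x)$, which does not depend on the choice of $\alpha\in S$.
Then $w_{\{\alpha\}}=y_\alpha$ at level $L$, and $\exp[(w_T-w_S)/\mu_\ell]=x_T/x_S$ whenever $T\lhd S\in\Part_{\ell-1}$.
So the $w_S$ satisfy \eqref{eq:score}, and they are the class scores of $y$.
Hence $x$ and $P(y)$ have the same conditional shares, and $x=P(y)$.
\end{proof}

\subsection{Nested exponential weights}
Consider the learning process
\begin{equation}\label{eq:NEW}\tag{NEW}
\dot y=v(x),\qquad x=P(y).
\end{equation}
Any parameters $\mu_1\ge\dots\ge\mu_L>0$ arise from \eqref{eq:psi}, with $\lambda_0=1/\mu_1$ and $\lambda_k=1/\mu_{k+1}-1/\mu_k$ for $k\ge1$.

\begin{theorem}\label{thm:NEW}
With this correspondence of parameters, the curves $x(t)$ generated by \eqref{eq:NEW} are exactly the interior solutions of \eqref{eq:NRD}.
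In particular, Theorem~\ref{thm:NRD} applies to them.
\end{theorem}

\begin{proof}
Let $x(t)$ be an interior solution of \eqref{eq:NRD}, and put $y(t)=\psi(x(0))+\int_0^tv(x(s))\,ds$.
By \eqref{eq:dpsi}, $y-\psi(x)$ stays in $\R\ones$, so $x=P(y)$ by Lemma~\ref{lem:invert}.

Conversely, let $(x,y)$ solve \eqref{eq:NEW}.
Let $\tilde x$ solve \eqref{eq:NRD} from $\tilde x(0)=x(0)$, with the payoff vector replaced by the bounded continuous function of time $\pi(t)=v(x(t))$.
The existence argument of Section~\ref{sec:NRD} and the proof of Proposition~\ref{prop:psi} apply unchanged, since neither uses the dependence of payoffs on the state.
So $y-\psi(\tilde x)$ has derivative $\langle\pi,\tilde x\rangle\ones$, and it starts in $\R\ones$.
Lemma~\ref{lem:invert} gives $\tilde x=P(y)=x$, so $x$ solves \eqref{eq:NRD}.
\end{proof}

\section{The link with regularized learning}

With $\mu_{L+1}=0$, the \emph{nested entropy} is
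\[
h(p)=\sum_{\ell=1}^L(\mu_\ell-\mu_{\ell+1})\sum_{S\in\Part_\ell}p_S\log p_S .
\]

\begin{theorem}\label{thm:NLC}
For every $y\in\R^{\A}$, the state $P(y)$ is the unique maximizer of $\langle y,p\rangle-h(p)$ over $p\in\X$, and the maximum is $y_{\A}$.
Consequently, \eqref{eq:NEW} coincides with regularized learning with penalty $h$.
\end{theorem}

\begin{proof}
Collecting terms in \eqref{eq:psi} and using $p_{\A}=1$ gives
\begin{equation}\label{eq:parts}
\psi_\alpha(p)=\sum_{\ell=1}^L(\mu_\ell-\mu_{\ell+1})\log p_{[\alpha]_\ell},
\end{equation}
so $h(p)=\sum_\alpha p_\alpha\psi_\alpha(p)$.
For $x=P(y)$, Lemma~\ref{lem:invert} now yields $\langle y,p\rangle-h(p)=y_{\A}-D(p,x)$.
By Proposition~\ref{prop:KL}, $D(p,x)\ge0$ with equality only at $p=x$.
\end{proof}

\begin{remark}
Formula \eqref{eq:parts} also identifies $D$ with the nested divergence of \citet{MS24}.
Their weights are the differences $\mu_\ell-\mu_{\ell+1}$ of the reciprocal speeds in \eqref{eq:local}.
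\end{remark}

\appendix
\section{Proof of Theorem~\ref{thm:NRD}}\label{app:NRD}

\para{Part 1: Dominated strategies}
By \eqref{eq:dpsi}, $\psi_\alpha-\psi_\beta\le b-ct$ along $x(t)$ for some constant $b$.
The first $d$ terms of $\psi_\alpha$ and $\psi_\beta$ agree, all terms are nonpositive, and $\mu_\ell\le\mu_{d+1}$ for $\ell>d$.
With \eqref{eq:r}, this gives
\[
\mu_{d+1}\log x_\alpha
\le\sum_{\ell>d}\mu_\ell\log r_{\alpha\ell}
\le\psi_\alpha-\psi_\beta
\le b-ct .
\]
Since $c>0$ and $1/\mu_{d+1}=\lambda_0+\dots+\lambda_d$, the claim follows.\qed

\para{Part 2: Stationary states}
At a restricted equilibrium, $v_\alpha=u_{[\alpha]_k}$ for every $k$ and every $\alpha$ in the support, so the right-hand side of \eqref{eq:NRD} vanishes.
At a stationary state, \eqref{eq:dpsi} applied to the constant solution gives $v_\alpha=u$ on the support.\qed

\para{Parts 3 and 4: Limits and stable states}
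If $\eq$ is not a Nash equilibrium, there are $\beta\in\A$ and $c>0$ such that $v_\beta-u\ge c$ on a neighborhood $U$ of $\eq$.
An interior solution that stayed in $U$ from some time on would have $\psi_\beta\to+\infty$ by \eqref{eq:dpsi}, whereas $\psi_\beta\le0$.
So no interior solution converges to $\eq$.
Since interior solutions start arbitrarily near $\eq$ and all leave $U$, the state $\eq$ is not Lyapunov stable either.\qed

\para{Part 5: Evolutionarily stable states}
Let $\eq$ be an ESS, and put $K(x)=\KL(\eq,x)$ and $f(x)=\langle v(x),\eq-x\rangle$.
The sets $U_\varepsilon=\{K\le\varepsilon\}$, $\varepsilon>0$, are compact neighborhoods of $\eq$ that shrink to $\eq$ as $\varepsilon\to0$.
Along any solution with $K(x(0))<\infty$, averaging \eqref{eq:dpsi} with weights $\eq_\alpha$ gives $\frac{d}{dt}D(\eq,x)=-f(x)$.
Integrating and applying Proposition~\ref{prop:KL}, we get
\begin{equation}\label{eq:energy}
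\mu_LK(x(t))+\int_0^tf(x(s))\,ds\le\mu_1K(x(0)).
\end{equation}

Take any $\varepsilon$ such that $f>0$ on $U_\varepsilon\setminus\{\eq\}$; all small $\varepsilon$ qualify.
Suppose that $\mu_1K(x(0))<\mu_L\varepsilon$.
Then $K(x(t))$ starts below $\varepsilon$ and never reaches it, because \eqref{eq:energy} would fail at the first time it did.
This proves stability.
Moreover, $f(x(t))$ is nonnegative and has finite integral by \eqref{eq:energy}.
By Barbalat's lemma, every limit point of $x(t)$ is a zero of $f$ in $U_\varepsilon$, so $x(t)\to\eq$.

If $\eq$ is a global ESS, every $\varepsilon$ qualifies.
The argument then covers all solutions with $K(x(0))<\infty$, that is, with $\supp x(0)\supseteq\supp\eq$.\qed

\para{Part 6: Potential games}
By \eqref{eq:center}, $\sum_\alpha x_\alpha u_{[\alpha]_k}(v_\alpha-u_{[\alpha]_k})=0$ for each $k$.
Hence
\[
\frac{d}{dt}F(x)=\langle v,\dot x\rangle
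=\sum_{k=0}^{L-1}\lambda_k\sum_\alpha x_\alpha(v_\alpha-u_{[\alpha]_k})^2
\ge\lambda_0\sum_\alpha x_\alpha(v_\alpha-u)^2\ge0 .
\]
The last sum is continuous on $\X$ and vanishes exactly at restricted equilibria.
Its time integral is finite because $F$ is bounded, so by Barbalat's lemma every limit point of $x(t)$ is a restricted equilibrium.
The set of limit points is the decreasing intersection of the compact connected sets $\overline{x([\tau,\infty))}$.
It is therefore connected, and $x(t)$ approaches it.\qed

\para{Part 7: Strictly monotone games}
Let $\eq$ be a Nash equilibrium.
For every $x\ne\eq$,
\[
\langle v(x),x-\eq\rangle<\langle v(\eq),x-\eq\rangle\le0 .
\]
So no such $x$ is a Nash equilibrium, and $\eq$ is a global ESS.
Part~5 completes the proof.\qed

\end{document}
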